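\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[body={15.5cm,21cm}, top=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\Eg}{\hat{\mathbb{E}}^{g,f}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\begin{document}
\title{A Sharp Decomposition Theorem for Arbitrary Supermartingales under $G$-expectation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decompose every supermartingale of the nonlinear expectation generated by a Lipschitz $G$-BSDE. No regularity of the paths and no integrability of the running maximum is assumed. The integrand $Z$ always belongs to the $G$-spaces with time exponent $r<2$. It belongs to $H_G^p(0,T)$ if and only if the upward oscillations of the supermartingale on short intervals tend to zero in $p$-th mean. This criterion can fail for a bounded $G$-supermartingale with continuous paths. We also settle the case of $L^1_G$, and thereby extend the $G$-martingale decomposition to all integrable terminal values. The proofs combine piecewise $G$-BSDEs with a truncation estimate and a count of large excursions.
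\end{abstract}

\textbf{Key words}: $G$-expectation, $G$-BSDE, Doob--Meyer decomposition, quasi-continuity

\textbf{MSC-classification}: 60H10, 60H30, 60G65

\section{Introduction}

Doob \cite{D} in discrete time and Meyer \cite{M62} in continuous time wrote a supermartingale as a martingale minus an increasing process. Meyer also found the exact condition, class (D), under which the martingale is uniformly integrable. Peng \cite{P99} extended the decomposition to the supermartingales of a $g$-expectation by means of his monotonic limit theorem. Bouchard, Possama\"{\i} and Tan \cite{BPT} later dispensed with right-continuity in that setting.

Our aim is an equally complete result under $G$-expectation. Here the underlying family $\cP$ of probability measures is not dominated. The spaces $L^p_G$, $H^p_G$ and $S^p_G$ of Peng's calculus \cite{P19} consist of quasi-continuous objects, which can be approximated by simple ones uniformly over $\cP$. Let $\Eg$ be the nonlinear expectation defined by the $G$-BSDE of \cite{HJPS} with generators $g,f$. For an $\Eg$-supermartingale $Y$ one asks whether
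\begin{equation}\label{dec}
Y_t=Y_0-\int_0^t g(s,Y_s,Z_s)ds-\int_0^t f_{ij}(s,Y_s,Z_s)d\langle B^i,B^j\rangle_s+\int_0^tZ_sdB_s-A_t
\end{equation}
with $A$ nondecreasing, and whether $Z$ and $A$ stay in Peng's spaces.

The closest earlier result is due to Li, Peng and Song \cite{LPS}. They assume that $Y\in S^\beta_G(0,T)$ with $\beta>2$, and obtain \eqref{dec} with $Z\in H^2_G(0,T)$ and $A_T\in L^2_G(\Omega_T)$. For $G$-martingales, the decomposition is known for terminal values in $L^\beta_G$ with $\beta>1$ (Song \cite{S11}; see also Soner, Touzi and Zhang \cite{STZ11}), while for $\beta=1$ Liu \cite{Liu} constructed a continuous modification. Song \cite{S19,S26} has studied the further splitting of the finite variation term, which is a different question. In the literature on robust superhedging \cite{NS,STZ13,N15}, right-continuous supermartingales are decomposed under each measure with a common measurable integrand. Those arguments do not place the integrand in any of Peng's spaces.

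We assume only what is needed to define a supermartingale: $Y_t\in L^\beta_G(\Omega_t)$ for each $t$, where $\beta>1$, or $\beta=1$ if $g=f=0$. Let $w_\delta(Y)$ be the largest \emph{upward} move $Y_t-Y_s$ with $0\le t-s\le\delta$. We prove the following.
\begin{itemize}
\item The decomposition \eqref{dec} always holds under every $P\in\cP$. The integrand $Z$ is a limit of simple processes, uniformly over $\cP$, for the norm of $L^r(0,T)$ with any $r<2$ (Theorem \ref{main}(i)).
\item For $0<p\le\beta$, we have $Z\in H^p_G(0,T)$ if and only if $\E[w_\delta(Y)^p]\to0$ as $\delta\to0$. In that case $A_t\in L^p_G(\Omega_t)$ (Theorem \ref{main}(iii)). In particular, $Y\in S^\beta_G$ gives $Z\in H^\beta_G$ and $A\in S^\beta_G$, for every $\beta>1$ and without loss of exponent.
\item A $G$-supermartingale in $L^1_G$ is a symmetric $G$-martingale minus a nondecreasing process if and only if $w_\delta(Y)\to0$ in weak $L^1$ (Theorem \ref{endpoint}). Every $G$-martingale in $L^1_G$ satisfies this condition.
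\item There is a bounded $G$-supermartingale with continuous paths such that $Z\in M^r_G$ for all $r<2$, but $Z\notin M^2_G$ and $A_T\notin L^1_G$ (Theorem \ref{example}).
\end{itemize}

The proof in \cite{LPS} shows that a penalization scheme converges uniformly in time, which forces $Y$ to belong to some space $S^\alpha_G$. We solve the $G$-BSDE between the points of a partition instead. Separability of $L^\beta_G$ gives convergence at each fixed time. A probabilistic form of the truncation argument of Boccardo and Murat \cite{BM} turns this into convergence of the integrands, with no appeal to weak compactness. The restriction $r<2$ is the one that appears, for a single measure, in Peng's monotonic limit theorem. To reach $r=2$ we show that the approximation is poor only on a bounded number of intervals of the partition, and that these carry little quadratic variation when $w_\delta(Y)$ is small.

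Section 2 fixes the notation and proves three estimates under a single measure. The main theorem is stated and proved in Section 3. Section 4 treats the space $L^1_G$ and the counterexample.

\section{Preliminaries}

\subsection{$G$-expectation and $G$-BSDEs}

We refer to \cite{DHP,P19} for the background. Let $\Omega_T=C_0([0,T];\mathbb R^d)$, with canonical process $B$ and canonical filtration $(\cF_t)$. Let $G(\cdot)=\frac12\sup_{\gamma\in\Gamma}\mathrm{tr}[\gamma\,\cdot]$, where $\Gamma$ is a compact convex set of symmetric matrices with $\underline\sigma^2I_d\le\gamma\le\bar\sigma^2I_d$ and $\underline\sigma>0$. Let $\cP$ be the weak closure of the laws of $\int_0^\cdot h_sdW_s$, where $W$ is a Brownian motion and $h$ is progressively measurable with $hh^\top\in\Gamma$. The $G$-expectation is $\E=\sup_{P\in\cP}E_P$, its conditional version is $\E_t$, and $c=\sup_{P\in\cP}P$ is the capacity.

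Under each $P\in\cP$, $B$ is a martingale with $d\langle B\rangle_t=a_tdt$ and $a_t\in\Gamma$. Stochastic calculus under $P$ refers to the usual augmentation of $(\cF_t)$. Quasi-surely (q.s.) means $P$-a.s. for all $P\in\cP$. We use $\E$, $c$ and q.s. also for objects defined separately under each $P$, such as general It\^o integrals. A sequence $\xi_n$ is \emph{bounded in capacity} if $\sup_nc(|\xi_n|>k)\to0$ as $k\to\infty$. A variable $\xi$ is \emph{uniformly integrable} if $\E[|\xi|\one_{\{|\xi|>k\}}]\to0$.

Put $\delta_n=2^{-n}T$, $D_n=\{i\delta_n:0\le i\le2^n\}$ and $D=\bigcup_nD_n$. For a process $X$ set
\[
X^*=\sup_{t\in D}|X_t|,\qquad w_\delta(X)=\sup\{X_t-X_s:\ s,t\in D,\ 0\le t-s\le\delta\},
\]
and $\osc_\delta(X)=w_\delta(X)\vee w_\delta(-X)$. We write $\|\eta\|_r=(\int_0^T|\eta_s|^rds)^{1/r}$, which is a random variable.

Let $L_{ip}(\Omega_t)$ be the set of bounded Lipschitz functions of finitely many $B_s$, $s\le t$. Let $M^0_G(0,T)$ be the set of step processes $\sum_i\xi_i\one_{[t_i,t_{i+1})}$ with $\xi_i\in L_{ip}(\Omega_{t_i})$. Let $S^0_G(0,T)$ be the set of processes $\varphi(t,B_{t_1\wedge t},\dots,B_{t_n\wedge t})$ with $\varphi$ bounded and Lipschitz. For $p>0$ and $r\geq1$, the completions of these three sets for
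\[
\E[|\xi|^p],\qquad \E[\|\eta\|_r^p],\qquad \E[(X^*)^p]
\]
are denoted by $L^p_G(\Omega_t)$, $M^{r,p}_G(0,T)$ and $S^p_G(0,T)$. Their elements are identified with random variables, progressively measurable processes and continuous processes respectively. As usual, $H^p_G=M^{2,p}_G$ and $M^r_G=M^{r,r}_G$; we often omit $(0,T)$. The space $L^p_G(\Omega_T)$ is separable, because rational times and a countable family of Lipschitz functions suffice.

Let $\chi_k$ be the projection onto the centred ball of radius $k$. We shall use four standard facts.
\begin{description}
\item[(F1)] Let $\xi_n\to0$ in capacity. Then $\E[|\xi_n|^p]\to0$ if $|\xi_n|\le\xi$ with $\xi^p$ uniformly integrable, or if $\sup_n\E[|\xi_n|^{p'}]<\infty$ for some $p'>p$.
\item[(F2)] If $\xi\in L^p_G(\Omega_t)$, then $|\xi|^p$ is uniformly integrable. If $\xi$ is a limit in capacity of elements of some $L^q_G(\Omega_t)$ and $|\xi|^p$ is uniformly integrable, then $\xi\in L^p_G(\Omega_t)$. The same holds for $S^p_G$, with $X^*$ in place of $|\xi|$. If $\eta$ lies in one space $M^{r,p}_G$, then $\chi_k(\eta)$ lies in all of them. (Apply $\chi_k$ to the approximating sequence and use (F1).)
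\item[(F3)] If $\eta\in H^p_G$, then $\int_0^\cdot\eta dB\in S^p_G$. If $\eta\in M^1_G$, its integrals against $ds$ and $d\langle B\rangle$ lie in $S^1_G$. If $X\in S^p_G$, then $\E[\osc_\delta(X)^p]\to0$ as $\delta\to0$. (The last statement is Lemma 3.7 of \cite{LPS}; it follows from the density of $S^0_G$ for every $p>0$.)
\item[(F4)] A process with $X_t\in L^1_G(\Omega_t)$ is a $G$-supermartingale if and only if it is a supermartingale under every $P\in\cP$. (Put $\xi=X_t-X_s$ and use $\E[\eta\xi]=\E[\eta\E_s[\xi]]$, with $0\le\eta\in L_{ip}(\Omega_s)$ for one implication and $\eta=(\E_s[\xi])^+\wedge1$ for the other.)
\end{description}
A $G$-martingale $X$ is \emph{symmetric} if $-X$ is also a $G$-martingale.

Let $g$ and $f_{ij}=f_{ji}$ be progressively measurable generators. Throughout the paper, one of the following two assumptions is in force.
\begin{description}
\item[(H)] $\beta>1$; the processes $g(\cdot,y,z)$ and $f_{ij}(\cdot,y,z)$ belong to $M^\beta_G(0,T)$ for each $(y,z)$; and $g,f_{ij}$ are uniformly Lipschitz in $(y,z)$.
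\item[(H$_0$)] $\beta=1$ and $g=f=0$.
\end{description}
Set
\[
F(s,y,z)=g(s,y,z)+\sum_{i,j}f_{ij}(s,y,z)a^{ij}_s,\qquad R=\int_0^T|F(s,0,0)|ds.
\]
Then $F$ has a Lipschitz constant $L$ in $(y,z)$, and $R^\beta$ is uniformly integrable.

\begin{theorem}[\cite{HJPS,HJPS1,S11}]\label{bsde}
Assume (H), and let $u\le T$ and $\xi\in L^\beta_G(\Omega_u)$. The equation
\[
y_t=\xi+\int_t^uF(s,y_s,z_s)ds-\int_t^uz_sdB_s-(K_u-K_t),\qquad t\le u,
\]
has a unique solution such that, for all $1<\alpha<\beta$, $y\in S^\alpha_G(0,u)$, $z\in H^\alpha_G(0,u)$, and $K$ is a continuous nonincreasing $G$-martingale with $K_0=0$ and $K_u\in L^\alpha_G(\Omega_u)$. The norms of $y$ and $z$ are bounded, uniformly in $u$, when $\xi$ is bounded in $L^\beta_G$. The operator $\Eg_{t,u}[\xi]:=y_t$ is monotone in $\xi$ and satisfies $\Eg_{s,t}\circ\Eg_{t,u}=\Eg_{s,u}$.
\end{theorem}
Under (H$_0$) we put $\Eg_{t,u}=\E_t$.

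\subsection{Some estimates for classical supersolutions}

Fix $P\in\cP$. The constants $C$ in this subsection do not depend on $P$ or on the processes involved. A \emph{$P$-supersolution} is a triple $(y,z,\kappa)$ such that
\[
y_t=y_{0-}-\int_0^tF(s,y_s,z_s)ds+\int_0^tz_sdB_s-\kappa_t .
\]
Here $y_{0-}$ is a constant, $z$ is progressively measurable with $\|z\|_2<\infty$, and $\kappa$ is adapted, RCLL and nondecreasing with $\kappa_0\ge\kappa_{0-}=0$. For such a process we include $|y_{0-}|$ in the supremum $y^*$. The first lemma is of a well-known type; we prove it because we need exponents below one.

\begin{lemma}\label{apriori}
Let $(y,z,\kappa)$ be a $P$-supersolution.

(a) For $p>0$ and every stopping time $\tau\le T$,
\[
E_P\Big[\Big(\int_\tau^T|z_s|^2ds\Big)^{p/2}\Big]\le CE_P[\one_{\{\tau<T\}}(y^*+R)^p],\qquad E_P[\kappa_T^p]\le CE_P[(y^*+R)^p].
\]

(b) For $0<q<1<\alpha$, we have $E_P[(y^*)^q]\le Cm^q$, where $m=|y_{0-}|+\|(y^-)^*+R\|_{L^\alpha(P)}$.
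\end{lemma}

\begin{proof}
(a) Put $\Xi=\one_{\{\tau<T\}}(y^*+R)$. Let $\sigma\ge\tau$ be a stopping time for which $S=(\int_\tau^\sigma|z_s|^2ds)^{1/2}$ is bounded. The equation gives $\kappa_\sigma-\kappa_\tau\le C(\Xi+S)+|\int_\tau^\sigma zdB|$. Inserting this in It\^o's formula for $y^2$, we get
\[
S^2\le C\Big(\Xi^2+\Xi S+\Xi\Big|\int_\tau^\sigma zdB\Big|+\Big|\int_\tau^\sigma yz\,dB\Big|\Big).
\]
The Burkholder--Davis--Gundy (BDG) and Cauchy--Schwarz inequalities yield
\[
E_P[S^p]\le CE_P[\Xi^p]+C\big(E_P[\Xi^p]E_P[S^p]\big)^{1/2}.
\]
Hence $E_P[S^p]\le CE_P[\Xi^p]$, and we let $\sigma\uparrow T$. The bound for $\kappa_T$ follows from the equation and BDG.

(b) Write $F(s,y_s,z_s)=F(s,0,0)+\ell_sy_s+\mu_s\cdot z_s$ with $|\ell|,|\mu|\le L$. Let $\Lambda$ solve $d\Lambda=\Lambda(\ell\,ds+a^{-1}\mu\cdot dB)$ with $\Lambda_0=1$. All moments of $\Lambda^*$ and $(1/\Lambda)^*$ are bounded. By It\^o's formula,
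\[
U=\Lambda y+\int_0^\cdot\Lambda_sF(s,0,0)ds
\]
is a local supermartingale. It is bounded below by $-\eta$, where $\eta=\Lambda^*((y^-)^*+R)$ and $E_P[\eta]\le Cm$. Thus $U+E_P[\eta|\cF_\cdot]$ is a nonnegative supermartingale, and $\lambda P((U^+)^*>\lambda)\le Cm$ for all $\lambda>0$. It follows that $E_P[((U^+)^*+\eta)^{q'}]\le Cm^{q'}$ for $q<q'<1$. Since $y^+\le(1/\Lambda)^*((U^+)^*+\eta)$, H\"older's inequality completes the proof.
\end{proof}

The next estimate is the counterpart of the truncation in \cite{BM}. It is closely related to the local time estimates used by Barlow and Protter \cite{BP}.

\begin{lemma}\label{trunc}
Let $X=X_0+\int_0^\cdot h\,dB+V$, where $V$ is adapted and RCLL, with $V_0=0$ and finite total variation $\Var(V)$. For every $\eps>0$,
\[
E_P\Big[\Big(\int_0^T|h_s|^2\one_{\{|X_s|\le\eps\}}ds\Big)^{1/2}\Big]\le C\eps^{1/2}E_P\big[(\|h\|_2+\Var(V))^{1/2}\big].
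\]
\end{lemma}

\begin{proof}
Take a convex $\phi\in C^2(\mathbb R)$ with $\phi''\ge\one_{[-\eps,\eps]}$ and $|\phi'|\le2\eps$. The jump corrections in It\^o's formula for $\phi(X)$ are nonnegative. Therefore
\[
\frac{\underline\sigma^2}{2}\int_0^T|h_s|^2\one_{\{|X_s|\le\eps\}}ds\le2\eps\Big|\int_0^Th\,dB\Big|+4\eps\Var(V)+\Big|\int_0^T\phi'(X_{s-})h_sdB_s\Big|.
\]
Take square roots and apply BDG.
\end{proof}

Our integrands will not be bounded in $L^2(dt\otimes dP)$. The following lemma replaces weak convergence in that space.

\begin{lemma}\label{weak}
Fix $s<t$ and let $N^n_u=\int_s^uh^ndB$ for $u\in[s,t]$. Assume that $\|h^n\|_2$ is bounded in probability and that $\|h^n\|_1\to0$ in probability. Assume also that $N^n\ge-H-\rho^n$ on $[s,t]$, where $H,\rho^n\geq0$ are continuous and adapted, and $\sup_u\rho^n_u\to0$ in probability. If $\zeta$ is $\cF_t$-measurable and $(\zeta-N^n_t)^+\to0$ in probability, then $\zeta\le0$ $P$-a.s.
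\end{lemma}

\begin{proof}
Fix $k$, let $\Theta=\{\zeta>0,\ \sup_{[s,t]}H<k\}$, and let $\Pi_u=P(\Theta|\cF_u)$ be the corresponding RCLL martingale. By the Kunita--Watanabe inequality, $d[\Pi,B]_u=\theta_udu$ with $\|\theta\|_2<\infty$ a.s. For every $b>0$,
\[
\int_s^t|\theta_u||h^n_u|du\le b\|h^n\|_1+\|\theta\one_{\{|\theta|>b\}}\|_2\|h^n\|_2 .
\]
So the left side tends to zero in probability. Put $r^n_u=\rho^n_u+\int_s^u|\theta_v||h_v^n|dv$. Along a subsequence, $\sup_ur^n_u\to0$ and $(\zeta-N^n_t)^+\to0$ a.s.

Let $\sigma_n=\inf\{u\ge s:H_u\ge k\text{ or }r^n_u\ge1\}\wedge t$. The process
\[
U^n_u=\Pi_uN^n_{u\wedge\sigma_n}-\int_s^{u\wedge\sigma_n}\theta_v\cdot h^n_v\,dv,\qquad u\in[s,t],
\]
is a local martingale with $U^n_s=0$ and $U^n\ge-k-2$. Hence $E_P[U^n_t]\le0$. We have $\Pi_t=\one_\Theta$, and on $\Theta$ we have $\sigma_n=t$ for large $n$. Thus $\liminf_nU^n_t\ge\zeta\one_\Theta$. Fatou's lemma gives $P(\Theta)=0$, and $k$ was arbitrary.
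\end{proof}

\section{Decomposition of the supermartingales generated by $G$-BSDEs}

\begin{definition}
A family $(Y_t)_{t\in[0,T]}$ is an $\Eg$-supermartingale if $Y_t\in L^\beta_G(\Omega_t)$ and $\Eg_{s,t}[Y_t]\le Y_s$ q.s. for all $s\le t$. A family $(A_t)$ is called nondecreasing if $A_s\le A_t$ q.s. for all $s\le t$.
\end{definition}

We can now state the main result.

\begin{theorem}\label{main}
Assume (H) or (H$_0$), and let $Y$ be any $\Eg$-supermartingale.
\begin{description}
\item[(i)] $Y$ has a progressively measurable modification, and there is a process $Z$ with
\[
Z\in M^{r,q}_G(0,T),\qquad \E[(Y^*)^q+\|Z\|_2^q]<\infty\qquad\text{for all }1\le r<2,\ 0<q<1,
\]
such that \eqref{dec} holds under every $P\in\cP$, with $A$ nondecreasing and $A_0=0$. The pair $(Z,A)$ is unique, even among all progressively measurable $Z$ with $\|Z\|_2<\infty$ q.s.
\item[(ii)] For $p>0$, $\E[\|Z\|_2^p+A_T^p]\le C\,\E[(Y^*+R)^p]$, where $C$ depends only on $p,T,L,G$. If the right side is finite, then $Z\in M^{r,q}_G(0,T)$ for all $1\le r<2$ and $0<q<p$.
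\item[(iii)] Let $0<p\le\beta$. Then $Z\in H^p_G(0,T)$ if and only if
\begin{equation}\label{U}
\lim_{\delta\to0}\E[w_\delta(Y)^p]=0 .
\end{equation}
In this case $Y+A$ has a modification in $S^p_G(0,T)$, and $A_t\in L^p_G(\Omega_t)$ for every $t$.
\end{description}
\end{theorem}

In (i), the It\^o integral of $Z$, and hence $A$, is defined separately under each $P$. Under \eqref{U} both are defined quasi-surely within Peng's calculus. Condition \eqref{U} places no restriction on downward jumps. By (F3) it holds when $Y\in S^p_G$, which gives the following consequence.

\begin{corollary}\label{cor}
If, in addition, $Y\in S^p_G(0,T)$ with $0<p\le\beta$, then $Z\in H^p_G(0,T)$ and $A\in S^p_G(0,T)$.
\end{corollary}

The theorem of \cite{LPS} is contained in the case $\beta>2$, $p=2$. Six lemmas lead to the proof of Theorem \ref{main}. The first supplies a substitute for Theorem \ref{bsde} under (H$_0$).

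\begin{lemma}\label{L1}
Let $u\le T$ and $\xi\in L^1_G(\Omega_u)$. Then $\E_t[\xi]$ has a version $y=y_0+\int_0^\cdot z\,dB+K$ on $[0,u]$, where $K$ is nonincreasing, and $y,K\in S^q_G$ and $z\in H^q_G$ for all $q<1$. Moreover, there are $y^j\in S^1_G$ with
\[
\sup_{\lambda>0}\lambda\,c((y-y^j)^*>\lambda)\to0 .
\]
\end{lemma}

\begin{proof}
Take $\xi_j\in L_{ip}(\Omega_u)$ converging to $\xi$ in $L^1_G$. Let $(y^j,z^j,K^j)$ be given by Theorem \ref{bsde} with zero generators. We have $|y^j_t-y^l_t|\le\E_t[|\xi_j-\xi_l|]$, and by (F4) the right side is a continuous nonnegative supermartingale under each $P$. Hence
\begin{equation}\label{w11}
\lambda\,c((y^j-y^l)^*>\lambda)\le\E[|\xi_j-\xi_l|].
\end{equation}
Thus $(y^j)$ is a Cauchy sequence in $S^q_G$ for $q<1$. By Lemma \ref{apriori}(a), $\E[\|z^j\|_2^q+|K^j_u|^q]$ is bounded for each $q<1$. Lemma \ref{trunc} then gives, for $\eps,\eta>0$,
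\[
c(\|z^j-z^l\|_2^2>\eta)\le c((y^j-y^l)^*>\eps)+C(\eps/\eta)^{1/2}.
\]
By (F1), $(z^j)$ is Cauchy in $H^q_G$, and so $(K^j)$ is Cauchy in $S^q_G$. The limits have the required properties. For the last assertion, let $l\to\infty$ in \eqref{w11}.
\end{proof}

From now on $Y$ is as in Theorem \ref{main}. Monotonicity and time consistency give
\begin{equation}\label{mono}
\Eg_{t,v}[Y_v]\le\Eg_{t,u}[Y_u]\le Y_t,\qquad t\le u\le v .
\end{equation}

\begin{lemma}\label{count}
There is a countable set $\mathcal N\subset[0,T)$ such that, for $t\in[0,T)\setminus\mathcal N$,
\[
\lim_{u\downarrow t}\E\big[|Y_t-\Eg_{t,u}[Y_u]|\big]=0 .
\]
\end{lemma}

\begin{proof}
Let $(O_j)$ be a countable base of the topology of $L^\beta_G(\Omega_T)$. Each set $\{u:Y_u\in O_j\}$ has at most countably many points that are isolated from the right. Let $\mathcal N$ consist of all such points in $[0,T)$, for all $j$. If $t\notin\mathcal N$, there are $u_k>t$ with $u_k\to t$ and $Y_{u_k}\to Y_t$ in $L^\beta_G$.

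Under (H), let $(y,z,K)$ solve the $G$-BSDE with terminal value $Y_{u_k}$ at time $u_k$. Then $y_t=\E_t[Y_{u_k}+\int_t^{u_k}F(s,y_s,z_s)ds]$. H\"older's inequality and the uniform bounds in Theorem \ref{bsde} give
\[
\E[|Y_t-y_t|]\le\E[|Y_t-Y_{u_k}|]+C\big((u_k-t)^{1-1/\beta}+(u_k-t)^{1/2}\big)\to0 .
\]
Under (H$_0$) the same holds without the last term. By \eqref{mono}, convergence along one sequence suffices.
\end{proof}

Let $\pi_n$ be the union of $D_n$ and the first $n$ points of $\mathcal N$ in some enumeration; thus $\pi_0=\{0,T\}$. For consecutive points $t_i<t_{i+1}$ of $\pi_n$ define
\[
y^n_t=\Eg_{t,t_{i+1}}[Y_{t_{i+1}}],\quad t\in[t_i,t_{i+1}),\qquad y^n_{0-}=Y_0,\qquad y^n_T=Y_T .
\]
On $[t_i,t_{i+1})$, let $z^n$ be the integrand given by Theorem \ref{bsde} or Lemma \ref{L1}. Then $z^n\in H^q_G$ for all $q<1$, and $y^n_{t-}=Y_t$ for $t\in\pi_n$. The process $y^n$ can jump only at points of $\pi_n$, and by \eqref{mono} the jumps are downward. Consequently
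\begin{equation}\label{yn}
y^n_t=Y_0-I^n_t+\int_0^tz^n_sdB_s-A^n_t,\qquad I^n_t=\int_0^tF^n_sds,\quad F^n_s=F(s,y^n_s,z^n_s),
\end{equation}
where $(y^n,z^n,A^n)$ is a $P$-supersolution for every $P\in\cP$. Also $y^0$ is continuous on $[0,T]$, and $y^n\le y^{n+1}$ by \eqref{mono}.

For every $t$ we have $y^n_{t-}\uparrow Y_t$, q.s. and in $L^1_G$. This is immediate for $t\in\bigcup_n\pi_n$, and follows from Lemma \ref{count} for the other $t$. We therefore work with the progressively measurable modification $Y_t=\limsup_ny^n_{t-}$, set equal to zero where it is infinite.

\begin{lemma}\label{conv}
Let $\bar y=\sup_n(y^n)^*$. For every $q\in(0,1)$,
\begin{equation}\label{bound}
\sup_n\E\big[(\bar y+\|z^n\|_2+A^n_T+\|F^n\|_1)^q\big]<\infty .
\end{equation}
There is a process $Z$ such that $z^n\to Z$ in $M^{r,q}_G$ and $\E[\|Z\|_2^q]<\infty$ for all $1\le r<2$, $0<q<1$. Moreover, $\|F^n-F^\infty\|_1\to0$ in capacity, where $F^\infty_s=F(s,Y_s,Z_s)$.
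\end{lemma}

\begin{proof}
Under (H) we have $y^n\ge y^0\in S^\alpha_G$, so Lemma \ref{apriori}(b) bounds $\E[((y^n)^*)^q]$ uniformly in $n$. Under (H$_0$), $y^n$ is a right-continuous supermartingale under each $P$ by (F4). The same bound then follows from $\lambda P((y^n)^*>\lambda)\le|Y_0|+2\E[|Y_T|]$. Since $y^n$ increases with $n$, monotone convergence under each $P$ gives $\E[\bar y^q]<\infty$. Now \eqref{bound} follows from Lemma \ref{apriori}(a).

Put $e_n(t)=\E[|Y_t-y^n_t|\wedge1]$. Outside the countable set $\bigcup_m\pi_m$, this function is the limit as $m\to\infty$ of the piecewise continuous functions $\E[|y^m_t-y^n_t|\wedge1]$. So it is measurable. Also $e_n(t)\to0$ outside that set. Hence
\[
\E\Big[\int_0^T|Y_t-y^n_t|\wedge1\,dt\Big]\le\int_0^Te_n(t)dt\to0 .
\]
As $|Y|,|y^n|\le\bar y$, we conclude that $\|Y-y^n\|_1\to0$ in capacity.

Let $\hat y=y^m-y^n$ and $\hat z=z^m-z^n$. For $r<2$ and $\eps>0$, H\"older's inequality gives
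\[
\|\hat z\|_r^r\le T^{1-r/2}\Big(\int_0^T|\hat z_s|^2\one_{\{|\hat y_s|\le\eps\}}ds\Big)^{r/2}+\|\hat z\|_2^r\,\big(\eps^{-1}\|\hat y\|_1\big)^{1-r/2}.
\]
By Lemma \ref{trunc} and \eqref{bound}, the first term tends to zero in capacity as $\eps\to0$, uniformly in $m,n$. For fixed $\eps$, the second tends to zero in capacity as $m,n\to\infty$. By (F1) and \eqref{bound}, $(z^n)$ is a Cauchy sequence in $M^{r,q}_G$. Its limit $Z$ does not depend on $r,q$, and $\E[\|Z\|_2^q]<\infty$ by Fatou's lemma under each $P$. The last assertion follows from the Lipschitz property of $F$.
\end{proof}

Under each $P\in\cP$ define
\[
M_t=\int_0^tZ_sdB_s,\qquad I_t=\int_0^tF^\infty_sds,\qquad A_t=Y_0-Y_t-I_t+M_t .
\]

\begin{lemma}\label{incr}
$A$ is nondecreasing.
\end{lemma}

\begin{proof}
Fix $P$ and $s<t$, and put $N^n_u=\int_s^u(z^n-Z)dB$. By \eqref{yn}, for $u\in[s,t]$,
\[
N^n_u=y^n_u-y^n_{s-}+(I^n_u-I^n_s)+(A^n_u-A^n_{s-})-(M_u-M_s).
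\]
Since $y^n_u\ge y^0_u$ and $y^n_{s-}\le Y_s$, we have $N^n\ge-H-\rho^n$ with
\[
H_u=|y^0_u|+|Y_s|+|I_u-I_s|+|M_u-M_s|,\qquad\rho^n_u=\int_s^u|F^n_v-F^\infty_v|dv .
\]
Letting $u\uparrow t$ in the same identity, we get
\[
N^n_t\ge y^n_{t-}-y^n_{s-}+(I^n_t-I^n_s)-(M_t-M_s).
\]
The right side converges in probability to $A_s-A_t$. By Lemma \ref{conv}, Lemma \ref{weak} applies with $h^n=z^n-Z$. It gives $A_s-A_t\le0$.
\end{proof}

To use It\^o's formula we pass to right limits. Put $\tilde A_t=\inf\{A_u:u\in D,u>t\}$ for $t<T$, $\tilde A_T=A_T$, $\tilde A_{0-}=0$, and $\tilde Y=Y_0-I+M-\tilde A$. For each $t$ we have $\tilde A_{t-}\le A_t\le\tilde A_t$ a.s., so $\tilde Y=Y$ holds $dt\otimes dP$-a.e. Thus $(\tilde Y,Z,\tilde A)$ is a $P$-supersolution with $\tilde Y_{0-}=Y_0$. Since $\tilde Y_t$ is the right limit of $Y$ along $D$ for $t<T$,
\begin{equation}\label{tilde}
\tilde Y^*\le Y^*\le\bar y,\qquad \tilde Y_t-\tilde Y_s\le w_{2\delta}(Y)\quad\text{whenever }0\le t-s\le\delta .
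\end{equation}
Lemma \ref{apriori}(a) now yields
\begin{equation}\label{bound2}
\E\big[(Y^*+\|Z\|_2+A_T+\|F^\infty\|_1)^q\big]<\infty,\qquad 0<q<1 .
\end{equation}

The next two lemmas are the core of part (iii). Write $Q_t=\int_0^t|Z_s|^2ds$.

\begin{lemma}\label{tight}
If $w_\delta(Y)\to0$ in capacity as $\delta\to0$, then $\osc_\delta(Q)\to0$ in capacity.
\end{lemma}

\begin{proof}
Fix $P$ and a stopping time $\tau\le T$, and put $\tau'=(\tau+\delta)\wedge T$. Set
\[
U_t=\tilde Y_{t\wedge\tau'}-\tilde Y_{t\wedge\tau},\qquad X_t=U_t-\inf_{s\le t}U_s .
\]
Then $X=\int_0^\cdot Z\one_{(\tau,\tau']}dB+V$ with $\Var(V)\le\|F^\infty\|_1+A_T+2Y^*$. By \eqref{tilde}, $0\le X\le w_{2\delta}(Y)$. Lemma \ref{trunc} and \eqref{bound2} give, for $\eps,\eta>0$,
\begin{equation}\label{onestop}
P(Q_{\tau'}-Q_\tau\ge\eta)\le c(w_{2\delta}(Y)>\eps)+C(\eps/\eta)^{1/2},
\end{equation}
where $C$ does not depend on $P,\tau,\delta$.

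Let $\tau_j=\inf\{t:Q_t\ge j\eta\}\wedge T$. Suppose that $Q_T\le m\eta$ and that $Q_t-Q_s>2\eta$ for some $s<t\le s+\delta$. The least $j$ with $j\eta>Q_s$ then satisfies $j\le m$, $s<\tau_j<t$ and $Q_{\tau_j'}-Q_{\tau_j}>\eta$. Therefore, by \eqref{onestop},
\[
c(\osc_\delta(Q)>2\eta)\le c(Q_T>m\eta)+m\,c(w_{2\delta}(Y)>\eps)+Cm(\eps/\eta)^{1/2}.
\]
Let $\delta\to0$, then $\eps\to0$, and finally $m\to\infty$.
\end{proof}

\begin{lemma}\label{noconc}
If $w_\delta(Y)\to0$ in capacity, then $\int_0^T|Z_s|^2\one_{\{|Z_s|>k\}}ds\to0$ in capacity as $k\to\infty$.
\end{lemma}

\begin{proof}
Put $X^n=\tilde Y-y^n$ and $N^n=\int_0^\cdot(Z-z^n)dB$. Then $X^n\ge0$ for almost every time, hence for all times by right-continuity. Fix $\eps>0$. Let $J^n$ be the number of intervals $[t_i,t_{i+1})$ of $\pi_n$ on which $X^n$ exceeds $\eps$ somewhere. We claim that $(J^n)$ is bounded in capacity.

For $t\in[t_i,t_{i+1})$ we have $y^n_{t_i-}=Y_{t_i}$ and $\tilde A_t\ge A_{t_i}$. Subtracting the equations for $\tilde Y$ and $y^n$ gives $X^n_t\le m_i+v_i$, where
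\[
m_i=\sup_{t_i\le t\le t_{i+1}}|N^n_t-N^n_{t_i}|,\qquad v_i=\int_{t_i}^{t_{i+1}}|F^n_s-F^\infty_s|ds+A^n_{t_{i+1}-}-A^n_{t_i-}.
\]
Hence $J^n\le4\eps^{-2}\sum_im_i^2+2\eps^{-1}\sum_iv_i$. By \eqref{bound} and \eqref{bound2}, $\sum_iv_i$ and $\langle N^n\rangle_T$ are bounded in capacity. Stop $N^n$ when $\langle N^n\rangle$ reaches a level $b$ and apply Doob's inequality on each interval. This gives
\[
P\Big(\sum_im_i^2>\lambda\Big)\le\frac{4b}\lambda+P(\langle N^n\rangle_T\ge b),
\]
and the claim follows.

The mesh of $\pi_n$ is at most $\delta_n$. Splitting according to whether $X^n>\eps$, we obtain
\[
\int_0^T|Z|^2\one_{\{|Z|>k\}}ds\le J^n\osc_{\delta_n}(Q)+2\int_0^T|Z-z^n|^2\one_{\{|X^n|\le\eps\}}ds+2\int_0^T|z^n|^2\one_{\{|Z|>k\}}ds .
\]
By Lemma \ref{trunc}, \eqref{bound} and \eqref{bound2}, the second term tends to zero in capacity as $\eps\to0$, uniformly in $n$. For fixed $\eps$, the first tends to zero in capacity as $n\to\infty$, by the claim and Lemma \ref{tight}. For fixed $n$, the third tends to zero in capacity as $k\to\infty$. Indeed, $z^n$ is a limit of bounded processes in $H^{1/2}_G$, and the set $\{s:|Z_s|>k\}$ has Lebesgue measure at most $k^{-2}Q_T$. It remains to choose $\eps$, $n$ and $k$ in this order.
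\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Existence follows from Lemmas \ref{conv} and \ref{incr} and from \eqref{bound2}. Let $(Z',A')$ be a second decomposition. Under each $P$, the continuous local martingale $\int_0^\cdot(Z-Z')dB$ has finite variation along $D$, so it vanishes. Hence $Z=Z'$ $dt\otimes dP$-a.e., and then $A=A'$.

(ii) The inequality is Lemma \ref{apriori}(a) for $(\tilde Y,Z,\tilde A)$. For $r<2$ we have $\|Z-\chi_k(Z)\|_r^r\le k^{r-2}Q_T$ and $\|Z-\chi_k(Z)\|_r\le C\|Z\|_2$. The second assertion follows from (F1) and (F2).

(iii) Put $\xi_n=\max_{t\in D_n}|Y_t|\in L^\beta_G(\Omega_T)$. If $t\in D$ lies between consecutive points $u<v$ of $D_n$, then $Y_v-w_{\delta_n}(Y)\le Y_t\le Y_u+w_{\delta_n}(Y)$. Thus
\begin{equation}\label{star}
Y^*\le\xi_n+w_{\delta_n}(Y).
\end{equation}

Suppose first that $Z\in H^p_G$. Since $A$ is nondecreasing,
\begin{equation}\label{nec}
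w_\delta(Y)\le\osc_\delta(M)+\delta^{1-1/\beta}\|F(\cdot,0,0)\|_\beta+L\delta Y^*+L\delta^{1/2}\|Z\|_2 .
\end{equation}
The second term on the right is zero under (H$_0$). Take $\delta=\delta_n$ with $L\delta_n\le1/2$. Since $Y^*<\infty$ q.s., \eqref{star} and \eqref{nec} give $\E[(Y^*)^p]<\infty$. Then \eqref{U} follows from \eqref{nec} and (F3).

Conversely, assume \eqref{U}. By \eqref{star}, $(Y^*)^p$ is uniformly integrable. Lemma \ref{apriori}(a), with $\tau=\inf\{t:Q_t\ge k\}\wedge T$, gives
\[
\E\big[((Q_T-k)^+)^{p/2}\big]\le C\,\E\big[\one_{\{Q_T\ge k\}}(Y^*+R)^p\big]\to0\qquad(k\to\infty).
\]
So $\|Z\|_2^p$ is uniformly integrable. By Lemma \ref{noconc}, $\|Z-\chi_k(Z)\|_2\to0$ in capacity, and this sequence is dominated by $\|Z\|_2$. Now (F1) and (F2) show that $Z\in H^p_G$.

It follows that $M\in S^p_G$. Furthermore, $I^n\in S^1_G$, $(I^n-I)^*\to0$ in capacity, and $I^*\le R+LTY^*+LT^{1/2}\|Z\|_2$. Hence $I\in S^p_G$ by (F2). Thus $Y_0-I+M\in S^p_G$, and this process is a modification of $Y+A$. As $Y_t\in L^p_G(\Omega_t)$, we also get $A_t\in L^p_G(\Omega_t)$.
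\end{proof}

\begin{remark}
Part (i) has no analogue for submartingales. Let $d=1$ and $\underline\sigma<\bar\sigma$, let $\varphi$ be bounded, uniformly continuous and nowhere differentiable, and put $Y_t=\varphi(\langle B\rangle_t-\underline\sigma^2t)$. The increments of $\langle B\rangle$ are independent and maximally distributed \cite{P19}, so
\[
\E_s[Y_t]=\max_{0\le v\le(\bar\sigma^2-\underline\sigma^2)(t-s)}\varphi(\langle B\rangle_s-\underline\sigma^2s+v)\ge Y_s .
\]
Under the law of $\bar\sigma W$, however, $Y$ is a deterministic function of infinite variation, and hence not a semimartingale.
\end{remark}

\section{$G$-supermartingales: the space $L^1_G$ and a counterexample}

In this section $g=f=0$. For $p=1$, Theorem \ref{main}(iii) describes when $Z\in H^1_G$. This is more than is needed for $M$ to be a martingale, just as in the classical case. The exact condition is a weak-type one. Write
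\[
[\xi]=\sup_{\lambda>0}\lambda\,c(|\xi|>\lambda).
\]
Then $[\xi+\xi']\le2[\xi]+2[\xi']$ and $[\xi]\le\E[|\xi|]$, while $\E[|\xi|^q]\le[\xi]^q/(1-q)$ for $q<1$. The proof below uses the idea behind the criterion of Johnson and Helms \cite{JH} for class (D).

\begin{theorem}\label{endpoint}
Let $Y$ be a $G$-supermartingale with $Y_t\in L^1_G(\Omega_t)$ for all $t$. The following are equivalent.
\begin{description}
\item[(a)] $Y$ is a symmetric $G$-martingale minus a nondecreasing process.
\item[(b)] $Y$ is a $G$-martingale minus a nondecreasing process.
\item[(c)] $[w_\delta(Y)]\to0$ as $\delta\to0$.
\end{description}
In this case, the decomposition of Theorem \ref{main} satisfies $Z\in H^q_G(0,T)$ for all $q<1$, the process $M=\int_0^\cdot ZdB$ is a symmetric $G$-martingale, and $A_t\in L^1_G(\Omega_t)$. It is the only decomposition as in (a) whose nondecreasing part starts at zero.
\end{theorem}

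\begin{proof}
Clearly (a) implies (b). Assume (b), call the $G$-martingale $y$, and take $y^j$ from Lemma \ref{L1}. Then
\[
w_\delta(Y)\le w_\delta(y)\le w_\delta(y^j)+2(y-y^j)^*,
\]
and (c) follows from (F3).

Assume (c). Theorem \ref{main}(iii) gives $Z\in H^q_G$ and $M\in S^q_G$ for all $q<1$. By \eqref{star},
\[
\lambda\,c(Y^*>\lambda)\le\lambda\,c(\xi_n>\lambda/2)+2[w_{\delta_n}(Y)],
\]
so $\lambda\,c(Y^*>\lambda)\to0$ as $\lambda\to\infty$.

We transfer this property to $M$. Fix $P$ and $\lambda>|Y_0|$, and let $\tau=\inf\{t:|\tilde Y_t|>\lambda\}$, with $\inf\emptyset=\infty$. The process $\tilde Y_t\one_{\{t<\tau\}}+\tilde Y_{\tau-}\one_{\{t\ge\tau\}}$ is a $P$-supersolution with integrand $Z\one_{[0,\tau]}$, and it is bounded by $Y^*\wedge\lambda$. Lemma \ref{apriori}(a) with $p=2$ and Doob's inequality give
\begin{equation}\label{Mweak}
\begin{split}
\lambda\,c(M^*\ge\lambda)&\le\lambda\,c(Y^*>\lambda)+\frac C\lambda\,\E[(Y^*\wedge\lambda)^2]\\
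&\le\lambda\,c(Y^*>\lambda)+\frac{2C}\lambda\int_0^\lambda x\,c(Y^*>x)dx\longrightarrow0\qquad(\lambda\to\infty).
\end{split}
\end{equation}

Let $\sigma_\lambda=\inf\{t:|M_t|\ge\lambda\}\wedge T$ and $\xi=|Y_0|+|Y_T|$. Note that $M_T=Y_T-Y_0+A_T\ge-\xi$. From $E_P[M_{\sigma_\lambda}]=0$ we get $E_P[M_T\one_{\{M^*<\lambda\}}]\le\lambda P(M^*\ge\lambda)$. By Fatou's lemma, $M_T$ is $P$-integrable and $E_P[M_T]\le0$. Consequently
\[
E_P[|M_T-M_{\sigma_\lambda}|]\le2E_P[(M_T-M_{\sigma_\lambda})^-]\le2\,\E\big[(\xi+\lambda)\one_{\{M^*\ge\lambda\}}\big].
\]
The right side does not depend on $P$, and it tends to zero by \eqref{Mweak} and the uniform integrability of $\xi$. Hence $M$ is a martingale under each $P$. By Jensen's inequality,
\[
\E[(|M_t|-\lambda)^+]\le\E[(|M_T|-\lambda)^+]\le\E[|M_T-M_{\sigma_\lambda}|]\to0 .
\]
Thus $M_t\in L^1_G(\Omega_t)$ by (F2), and $M$ is a symmetric $G$-martingale by (F4). This proves (a), and also that $A_t\in L^1_G(\Omega_t)$.

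Finally, let $Y=Y_0+M'-A'$ be any decomposition as in (a) with $A'_0=0$. By Lemma \ref{L1} and (F4), $M'$ has a continuous version that is a martingale under each $P$. Then $M'-M$ is a continuous martingale of finite variation starting at zero, so it vanishes.
\end{proof}

Every $G$-martingale satisfies (b). With the continuity provided by Lemma \ref{L1}, we obtain the case $\beta=1$ of Song's decomposition \cite{S11}.

\begin{corollary}
For every $\xi\in L^1_G(\Omega_T)$ there is a unique decomposition
\[
\E_t[\xi]=\E[\xi]+\int_0^tZ_sdB_s+K_t,
\]
where $Z\in H^q_G(0,T)$ for all $q<1$, the integral is a symmetric $G$-martingale, and $K$ is a continuous nonincreasing $G$-martingale with $K_0=0$ and $K_T\in L^1_G(\Omega_T)$.
\end{corollary}

It remains to show that \eqref{U} is a genuine restriction, so that the range $r<2$ in Theorem \ref{main}(i) cannot be enlarged. Martingales that converge in probability at each time but not uniformly are studied in \cite{CS}. We place a sequence of processes of this kind under mutually singular measures and select among them by the value of $\langle B\rangle_1$. Song \cite[Theorem 7.1]{S26} uses the same selection device for a different purpose.

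\begin{theorem}\label{example}
Let $d=1$, $\underline\sigma<\bar\sigma$ and $T=2$. There is a bounded $G$-supermartingale $Y$ with continuous paths, for which $t\mapsto Y_t$ is a continuous map into every $L^p_G(\Omega_T)$, and which has the following properties.
\begin{description}
\item[(a)] $Z\in M^r_G(0,T)$ for all $1\le r<2$, and $\E[\|Z\|_2^p+A_T^p]<\infty$ for all $p>0$.
\item[(b)] For no $p>0$ do we have $Z\in H^p_G(0,T)$ or $A_T\in L^p_G(\Omega_T)$.
\item[(c)] $Y$ is not a $G$-martingale minus a nondecreasing process.
\end{description}
\end{theorem}

\begin{proof}
Fix $n\ge2$ and put $h=2^{-n-1}$, $s_j=1+2jh$ and $u_j=s_j+h$ for $0\le j<2^n$. For a constant $\theta_n>0$, to be chosen below, let
\[
\mathcal E^j_t=\exp\Big(\theta_n(B_t-B_{u_j})-\tfrac12\theta_n^2(\langle B\rangle_t-\langle B\rangle_{u_j})\Big).
\]
Define $V^n=0$ on $[0,1]$ and
\[
V^n_t=\begin{cases}t-s_j,&s_j\le t\le u_j,\\[2pt] \big(1-\frac{t-u_j}h\big)\min\{1,h\mathcal E^j_t\},&u_j\le t\le u_j+h.\end{cases}
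\]
The process $V^n$ is continuous, takes values in $[0,1]$ and vanishes at each $s_j$. We have $V^n_t\in L^1_G(\Omega_t)$, and $t\mapsto V^n_t$ is continuous in $L^1_G$. Under each $P$, $V^n$ is a supermartingale on $[u_j,u_j+h]$. Hence $V^n_t-t$ is a supermartingale on $[0,2]$, and $\E[V^n_t]\le2^{-n-1}$ for all $t$.

Choose a strictly decreasing sequence $v_n$ in $[\underline\sigma^2,\bar\sigma^2]$, and Lipschitz functions $\psi_n:\mathbb R\to[0,1]$ with disjoint supports and $\psi_n(v_n)=1$. Set
\[
Y_t=-t+\sum_{n\ge2}\psi_n(\langle B\rangle_1)V^n_t .
\]
At most one summand is nonzero on each path, so $Y$ is bounded and continuous. The series converges in $L^1_G$ uniformly in $t$, and by boundedness also in every $L^p_G$. This gives $Y_t\in L^p_G(\Omega_t)$ and the continuity of $t\mapsto Y_t$. Since $\sum_n\psi_n\le1$, $Y$ is a supermartingale under each $P$, and thus a $G$-supermartingale by (F4). Assertion (a) follows from Theorem \ref{main}(ii).

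Let $P_n$ be the law of $\sqrt{v_n}W$. Under $P_n$ we have $Y_t=-t+V^n_t$. The martingale $\exp(W_s-s/2)$, $s\ge0$, reaches the level $1/h$ with probability $h$. We can therefore choose $\theta_n$ so large that each of the events
\[
\big\{h\mathcal E^j_t\ge1\text{ for some }t\in[u_j,u_j+h/2]\big\},\qquad 0\le j<2^n,
\]
has $P_n$-probability at least $h/2=2^{-n-2}$. These events are independent under $P_n$. On the $j$-th one, $V^n$ rises from $0$ to at least $1/2$ within $[s_j,s_j+2^{-n}]$. Hence
\[
P_n\big(w_{2^{-n}}(Y)\ge\tfrac14\big)\ge1-(1-2^{-n-2})^{2^n}\ge1-e^{-1/4}.
\]
So $w_\delta(Y)$ does not tend to zero in capacity. Theorem \ref{main}(iii) shows that $Z\notin H^p_G$ for every $p>0$, and Theorem \ref{endpoint} gives (c).

Suppose that some element of $L^p_G(\Omega_T)$ agreed with $A_T$ under every $P$. By (a) and (F2), $M_T=Y_T-Y_0+A_T$ would belong to $L^3_G(\Omega_T)$, with $E_P[M_T]=0$ for all $P$. Theorem \ref{bsde} would give $M_T=\int_0^Tz\,dB+K_T$ with $z\in H^2_G$, $K_T\le0$ and $E_P[K_T]=0$ for all $P$. Then $K_T=0$ and $Z=z\in H^2_G$, a contradiction.
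\end{proof}

\noindent\textbf{Conclusion.}
For non-degenerate $G$ and Lipschitz generators, every $\Eg$-supermartingale has a Doob--Meyer decomposition whose integrand lies in Peng's spaces with time exponent $r<2$. The upward modulus $w_\delta(Y)$ alone decides whether the integrand lies in $H^p_G$ and, for $G$-supermartingales, whether the martingale part is a symmetric $G$-martingale. When \eqref{U} fails for every $p$, we have constructed $A$ under each $P\in\cP$ but have not shown that it admits a single Borel version.

\end{document}
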